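# Low-temperature transport of correlated electrons for arbitrary incoming states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dc current of a Luttinger liquid through a pointlike barrier is studied for general incoming states, including leads at different temperatures and time-dependent voltages. Every order of the real-time expansion in the barrier is shown to obey the same linear constraint. This constraint fixes the complete low-temperature and low-frequency expansion in terms of the zero-temperature current-voltage curve. The resulting relation does not contain the barrier strength and is invariant under $g\to1/g$, where $g$ is the interaction constant. We give it explicitly through order $T^6$, and obtain the leading corrections to the effective-temperature and Tien-Gordon descriptions.

---

A barrier in a Luttinger liquid is the basic model for a constriction in a quantum wire or between fractional quantum Hall edges [1]. Egger, Sassetti and Weiss (ESW) summed its leading logarithms near $g=1/2$ and found that a finite voltage turns the $T^{2/g-2}$ law for the conductance into a $T^2$ law [2]. Exact solutions have since been given for all $g$, but they require a static voltage and a common temperature of the two leads. In this Letter, we determine the low-energy expansion without these restrictions.

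We put $\hbar=k_{\rm B}=e=1$. Let $I_0(\sigma)$ be the zero-temperature current at constant bias $\sigma=gV$, and let $\hat\sigma(t)$ be the bias including the fluctuations of the incoming modes. We show that the time-averaged current is

$$
\bar I=\overline{\Big\langle :I_0(\hat\sigma)+\sum_{\lambda}\hat\sigma^{(k_1)}\cdots\hat\sigma^{(k_\ell)}\,F_\lambda(\hat\sigma):\Big\rangle},\qquad F_\lambda=D_\lambda I_0 .\tag{1}
$$

Superscripts denote time derivatives, and the sum runs over $\lambda=(k_1=k_2\ge\dots\ge k_\ell\ge1)$. Each $D_\lambda$ is a differential operator in $\sigma$ that depends only on $g$ and follows from a finite recursion. Eq. (1) is understood as an expansion in time derivatives and in fluctuations about an applied bias $\sigma(t)>0$. The bias and the normal-ordered moments of the state must be finite, and either stationary or periodic.

We prove Eq. (1) to every order in the barrier for $0<g<1/2$. It extends to larger $g$ by the analytic continuation that defines the cutoff-free model there. For $g<1/2$ and leads at temperatures $T_1,T_2$, we prove two further statements. Each order in the barrier equals the Borel sum of its expansion, at any ratio of voltage to temperature. Above a fixed multiple of the Kondo scale, Eq. (1) is also the true asymptotic expansion of the full current. For stronger barriers, we continue each coefficient analytically in the barrier strength. That this gives the physical current is the usual assumption of a smooth crossover, which we do not prove.

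The case of equal temperatures is well understood. Fendley, Ludwig and Saleur solved it for integer $1/g$ and obtained $I_0$ in closed form [3], see also Ref. [4]. A formula for all $g$, $V$ and $T$ was conjectured in Ref. [5], and Bazhanov, Lukyanov and Zamolodchikov (BLZ) derived one in terms of Baxter's $Q$ functions [6]. Boulat gave a Bethe ansatz solution for rational $g$ [7]. Lesage and Saleur traced the duality of the current to the conserved charges of the model [8]. That the $T^2$ correction is proportional to $I_0''$ has long been known [9].

For ac voltages [10,11] and unequal temperatures [12], the explicit results known to us are confined to low orders in the barrier or to free-fermion points, although exact fluctuation relations have been reported [13]. Our main tool is the quartic charge of the quantum modified KdV equation [14], whose conservation underlies the integrability of the model [15]. Its commutativity with nonlocal charges is familiar from Refs. [14,16]. Here we derive the corresponding identity for the real-time series and use it to compute the current, with no reference to a thermal state.

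We start from the bosonized Hamiltonian [1,2]

$$
H=\int dx\Big[\frac g2(\nabla\phi)^2+\frac1{2g}(\nabla\theta)^2\Big]+V_0\cos\Big[2\sqrt\pi\,\theta(0)+\int^t\!\sigma\,dt'\Big].
$$

We take the bandwidth $\omega_c$ to infinity at fixed $\Delta=V_0\omega_c^{-g}$. The free field $\varphi(t)=2\sqrt\pi\,\theta(0,t)$ obeys $[\varphi(t),\varphi(t')]=-2\pi ig\,{\rm sgn}(t-t')$, and $\hat\sigma=\sigma+\dot\varphi$.

Because this commutator is a number, the kink-gas expansion used by ESW holds as an operator identity [Eqs. (2.14) and (2.15) of the first paper in Ref. [6]]. Normal ordering the exponentials in it gives, for any incoming state,

$$
I(t)=\frac1{2\pi}\Big\langle:\hat\sigma(t)-2\pi g\,{\rm Im}\sum_{m\ge1}(-\Delta^2)^mP_m[i\hat\sigma+0]:\Big\rangle ,\tag{2}
$$

$$
P_m[v]=\sum_{\{\xi\}}\prod_{j=1}^{2m-1}s_{p_j}\int_0^\infty\! d\tau_1\cdots d\tau_{2m-1}\,W,\qquad
W=\prod_{j<k}(t_k-t_j)^{2g\xi_j\xi_k}\,e^{-\int p(t')v(t')dt'}.\tag{3}
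$$

Here $s_p=\sin\pi gp$. The $2m$ charges $\xi_j=\pm1$ are neutral overall and sit at times $t_1<\dots<t_{2m}=t$, with gaps $\tau_j=t_{j+1}-t_j$. The step function $p(t')$ equals $p_j=\xi_1+\dots+\xi_j$ on the $j$th gap and vanishes outside the gaps. Only paths with all $p_j\ge1$ occur.

For constant $v$, scaling gives $P_m\propto v^{\nu_m}$ with $\nu_m=1-2m(1-g)$. The known zero-temperature result [3,4] is

$$
\frac{2\pi I_0}{\sigma}=1-\sum_{m\ge1}a_m(g)\Big(\frac{\sigma}{\sigma_{\rm K}}\Big)^{2m(g-1)}=\sum_{m\ge1}a_m(1/g)\Big(\frac{\sigma}{\sigma_{\rm K}}\Big)^{2m(1/g-1)},\tag{4}
$$

$$
a_m(g)=\frac{(-1)^{m-1}\,\Gamma(\frac32)\,\Gamma(1+mg)}{m!\;\Gamma(\frac32+m(g-1))},\qquad \sigma_{\rm K}=2\Big[\frac{\pi\Delta}{\Gamma(g)}\Big]^{1/(1-g)} .
$$

The two series represent, at large and small $\sigma$, one function analytic for all $\sigma>0$. The proof of Eq. (1) does not use this closed form.

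To treat general $v(t')$, insert its Taylor series about $t$, with derivatives $v_k$ and $v_0=v$, and expand $W$ in $v_1,v_2,\dots$. For ${\rm Re}\,v>0$, all resulting integrals converge at large gaps because $p_j\ge1$. They converge at small gaps for $g<1/2$, as step (2) below shows. Thus $P_m$ becomes a series of monomials in $v_1,v_2,\dots$, each multiplied by a power of $v$.

We write $\partial_k=\partial/\partial v_k$ and $\partial_t=\sum_{k\ge0}v_{k+1}\partial_k$. Equality up to a total derivative $\partial_t(\cdots)$ is denoted by $\equiv$. Such derivatives drop out of $\bar I$. The calculation has four steps.

**(1)** We first derive an identity for the integrand. Let

$$
J(y)=v(y)+2g\sum_j\frac{\xi_j}{y-t_j},\qquad \beta=1-3g+g^2 ,
$$

and consider the sum of the residues of $(J^4+4\beta J'^2)/8g$.

Near $t_j$, put $z=y-t_j$ and write $J=2g\xi_j/z+b_j+b_j'z+b_j''z^2/2+\cdots$. Then $b_j'$ and $b_j''$ are the derivatives of $b_j$ with respect to $t_j$, and $\partial W/\partial t_j=\xi_jb_jW$. The residue at $t_j$ is

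$$
\xi_jb_j^3+6g\,b_jb_j'+2(3g-1)\xi_jb_j''=\frac1W\frac{\partial(X_jW)}{\partial t_j},\qquad X_j=b_j^2+2(3g-1)\xi_jb_j' .
$$

The sum of the residues is also the coefficient of $1/z$ at large $z=y-t$. There we use $\sum_j\xi_j/(y-t_j)=-\int p(t')(y-t')^{-2}dt'$. Acting on $W$, the function $J$ can therefore be replaced by

$$
J=\sum_{k\ge0}\Big[\frac{v_kz^k}{k!}+2g\,\frac{(k+1)!}{z^{k+2}}\,\partial_k\Big],\tag{5}
$$

with all $\partial_k$ ordered to the right. Equating the two evaluations gives

$$
LW=\sum_j\frac{\partial(X_jW)}{\partial t_j},\qquad L=L_1+L_3+L_5,\tag{6}
$$

$$
\begin{aligned}
L_1&=\sum_k\partial_t^{k+1}(v^3)\,\partial_k ,\\
L_3&=3g\sum_{k,l}\frac{(k+1)!\,(l+1)!}{(k+l+3)!}\,\partial_t^{k+l+3}(v^2)\,\partial_k\partial_l-2\beta\sum_kv_{k+3}\,\partial_k ,\\
L_5&=4g^2\sum_{k,l,n}\frac{(k+1)!\,(l+1)!\,(n+1)!}{(k+l+n+5)!}\,v_{k+l+n+5}\,\partial_k\partial_l\partial_n .
\end{aligned}
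$$

The operator $L_i$ raises the number of time derivatives by $i$. It commutes with $\partial_t$, since Eq. (5) implies $[\partial_t,J]=\partial J/\partial z$. Note that $L$ depends neither on $m$ nor on the charges.

**(2)** Next we integrate Eq. (6). The $X_j$ are singular when charges collide, so the boundary terms need care. We use analytic regularization [17] and multiply by $\Lambda=\prod_{j<k}(t_k-t_j)^\alpha$. For large ${\rm Re}\,\alpha$ there are no boundary terms, and

$$
\int\Lambda\,LW=\partial_t\!\int\Lambda X_{2m}W-\alpha\int\Lambda\,YW,\qquad Y=\sum_{j<k}\frac{X_k-X_j}{t_k-t_j}.\tag{7}
$$

To continue to $\alpha=0$, split the charges into two clusters at the largest gap, split each cluster at its own largest gap, and so on. This divides the integration region into sectors. In each sector, use as variables the largest gap and, for every proper cluster, the ratio $\rho_C$ of its largest gap to that of its parent. The integrand is then a smooth function times $\prod_C\rho_C^{\delta_C-1}$, where

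$$
\delta_C=g(q^2-n)+n-1-d+\tfrac12\alpha\,n(n-1).
$$

Here $n\ge2$ is the number of charges in $C$ and $q$ is their sum. The integer $d$ counts the inverse distances within $C$ supplied by $X_{2m}$ or $Y$.

The integrals are therefore meromorphic in $\alpha$ and $g$, with poles only where some $\delta_C$ is a nonpositive integer. For $d=\alpha=0$ and $g<1/2$, all $\delta_C$ are positive. This proves the convergence stated above.

Now take $g$ irrational. A pole at $\alpha=0$ requires $q^2=n$ and $d\ge n-1$. Since $d\le2$ for $X_{2m}$ and $d\le3$ for $Y$, only the last integral in Eq. (7) can have one. It must come from a cluster with $n=4$, $q=\pm2$ and $d=3$. The three inverse distances in any term of $Y$ share one charge, so a sector contains at most one such cluster and the pole is simple.

The residue is a product of two factors. One is an integral in which the cluster is replaced by a single charge $q$, and it does not depend on the order inside the cluster. The other is a scale-invariant integral over the shape of the cluster, with $Y$ built from its four charges at $v=0$. Call this second factor $r_i$ when the charge of minority sign is preceded by $i=0,1,2,3$ of the other three.

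Two relations fix the ratios of the $r_i$. Reflecting all times reverses the order and changes the sign of $Y$, so that $r_{3-i}=-r_i$. Next, fix the scale by placing the three like charges at $0$, $u$ and $1$, with $0<u<1$. The $r_i$ then arise from the four intervals available to the minority charge at $w$. The integrand is a rational function of $w$ times $|w(w-u)(w-1)|^{-2g}$. Closing the $w$ contour in the upper half plane gives $\sum_k r_k\,e^{2\pi igk}=0$. This holds term by term for exponents where the integrals converge. It continues to the present exponents because no smaller cluster has a pole there. Hence

$$
(r_0,r_1,r_2,r_3)\propto(s_1,\,-s_3,\,s_3,\,-s_1).
$$

Suppose the cluster takes the path from level $p$ to $p+2$. Its three inner gaps carry the weight $s_{p+1}$ times

$$
s_{p-1}s_p,\qquad s_ps_{p+1},\qquad s_{p+1}s_{p+2},\qquad s_{p+2}s_{p+3}
$$

for $i=0,1,2,3$, respectively. Orderings excluded from Eq. (3) are covered by these expressions because $s_0=0$. The total residue is thus proportional to

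$$
s_1(s_{p-1}s_p-s_{p+2}s_{p+3})-s_3\,s_{p+1}(s_p-s_{p+2})=0,
$$

since both terms equal $-s_1s_3s_{2p+2}$. This is an instance of the quantum Serre relation [16]. For $q=-2$ the same four weights appear in reverse order, and the residue vanishes again.

After summing over paths, the last term of Eq. (7) therefore disappears at $\alpha=0$, leaving

$$
L\,P_m\equiv0\qquad\text{for every } m .\tag{8}
$$

Continuation in $g$ removes the restriction to irrational values.

**(3)** We now show that Eq. (8) determines $P_m$ from its derivative-free part $f(v)$. The argument is of the kind used for perturbations of the Hopf equation [18].

Call a monomial $M=h(v)\,v_{k_1}\cdots v_{k_\ell}$, with $k_1\ge\dots\ge k_\ell\ge1$, *normal* if $k_1=k_2$. Order monomials lexicographically by $(k_1,k_2,\dots)$. If the highest derivative occurs only once, partial integration removes it and produces lower monomials. Every density is therefore equivalent to a function of $v$ plus normal monomials. This form is unique up to a constant, because a nonzero total derivative is linear in its highest derivative.

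The $k=0$ term of $L_1$ is $3v^2v_1\partial_0$. For $k=1$, we have $\partial_t^2(v^3)=3v^2v_2+6vv_1^2$. For $k\ge2$,

$$
\partial_t^{k+1}(v^3)=3v^2v_{k+1}+6(k+1)\,v\,v_1v_k+(\text{terms containing only } v_i,\ i<k).
$$

The terms $3v^2v_{k+1}$ combine into $3v^2\partial_tM\equiv-6vv_1M$. For a normal $M$ containing $n_k$ factors $v_k$, this gives

$$
L_1M\equiv6v\Big[n_1-1+\sum_{k\ge2}(k+1)n_k\Big]v_1M+\text{lower normal monomials}.\tag{9}
$$

The bracket is a positive integer. Moreover, $M\mapsto v_1M$ preserves both normality and the ordering. So $L_1$ is triangular with nonzero diagonal.

Let $P^{(N)}$ be the part of $P_m$ with $N$ time derivatives. Eq. (8) reads

$$
L_1P^{(N)}\equiv-L_3P^{(N-2)}-L_5P^{(N-4)},\qquad P^{(0)}=f .\tag{10}
$$

By Eq. (9), comparing the coefficients of the monomials $v_1M$ in descending order fixes $P^{(N)}$ uniquely. All odd orders vanish.

The recursion involves only differentiation and multiplication by powers of $v$ and polynomials in $g$. Each coefficient is therefore a linear differential operator acting on $f$, and this operator is the same for all $m$. By scaling, substituting $v=i\sigma$ multiplies the operators of order $N$ by the real factor $(-1)^{N/2}$. They can thus be taken outside the imaginary part and the sum in Eq. (2). The remaining term $\hat\sigma$ receives no correction, since $f=v$ solves Eq. (8) by itself. This proves Eq. (1).

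For the lowest orders, write $P_m\equiv f+Av_1^2+Bv_2^2+Cv_1^4+\cdots$. The coefficients of $v_1^3$, $v_1v_2^2$ and $v_1^5$ in Eq. (10) give

$$
\begin{aligned}
6vA&=-\tfrac g2\big(vf^{(4)}-f'''\big)+\beta f''' ,\\
30vB&=-2gvA''+(4g+6\beta)A'+\tfrac{g^2}{12}f^{(5)},\\
18vC&=3B'+\tfrac{3g}{20}\big(vA^{(4)}-A'''\big)-\tfrac\beta2A'''-\tfrac{g^2}{120}f^{(7)} .
\end{aligned}
$$

**(4)** It remains to relate the expansion to the actual current. We take $g<1/2$, a static voltage, and leads at temperatures $T_1$ and $T_2$. Right- and left-moving plasmons contribute equally to $\varphi$. The average over the state then multiplies $W$, taken at $v=i\sigma$, by $\exp\sum_{j<k}\xi_j\xi_k\,\delta S(t_k-t_j)$, where

$$
\delta S(\tau)=g\sum_{a=1,2}\ln\frac{\sinh\pi T_a\tau}{\pi T_a\tau},\qquad\langle:\dot\varphi(\tau)\dot\varphi(0):\rangle=\delta S''(\tau).\tag{11}
$$

With $x=\sum_jp_j\tau_j$ as radial variable,

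$$
\langle:P_m:\rangle=\int_0^\infty dx\;x^{-\nu_m-1}e^{-(i\sigma+0)x}\,\mathcal B_m(x).\tag{12}
$$

No distance between charges exceeds $x$. Hence $\mathcal B_m$ is analytic in the strip $|{\rm Im}\,x|<1/\max T_a$ and is determined by its Taylor series. Its $n$th Taylor coefficient is the coefficient of $(i\sigma)^{\nu_m-n}$ found in step (3), divided by $\Gamma(n-\nu_m)$. Eq. (12) is therefore the Borel sum of our expansion. It is exact at any $V/T_a$, including linear response.

To control the sum over $m$, let $T_a\le\sigma$ and rotate all gaps by $e^{-i\pi/4}$. This is allowed because, in that sector, the linear growth of $\delta S$ only adds damping and the rest of the thermal factor is bounded by a power. On the rotated ray,

$$
{\rm Re}\,\delta S=g\sum_a\int_0^\infty\frac{d\omega}{\omega}\,(1-\cos\omega|\tau|)\,(R_a-1),\qquad R_a=\frac{\sinh y_a}{\cosh y_a-\cos y_a},
$$

with $y_a=\omega/\sqrt2\,T_a$. We have $R_a\ge\tanh(y_a/2)\ge1-e^{-y_a/2}\ge1-e^{-\omega\tau_0}$, where $\tau_0=1/3\sigma$.

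By neutrality, $\sum_{j<k}\xi_j\xi_k(1-\cos\omega|t_k-t_j|)\le0$. Replacing $R_a$ by its lower bound therefore gives

$$
|\langle:W:\rangle|\le e^{-\sigma|x|/\sqrt2}\,\tau_0^{-2gm}\prod_{j<k}\Big(1+\frac{\tau_0^2}{|t_k-t_j|^2}\Big)^{-g\xi_j\xi_k}.
$$

The product is the Boltzmann weight of planar Coulomb charges at height $\tau_0/2$ above a grounded line. Following Onsager [19], smear charge $j$ over a circle of radius $\varrho_j=\frac12\min(\tau_0,|\tau_{j-1}|,|\tau_j|)$, omitting gaps that do not exist. The pair energies are unchanged, the self-energies are $\frac12\ln(\tau_0/\varrho_j)$, and the total energy is nonnegative. It follows that

$$
|\langle:W:\rangle|\le e^{-\sigma|x|/\sqrt2}\prod_j\varrho_j^{-g}\le e^{-\sigma|x|/\sqrt2}\Big(\frac2{\tau_0}\Big)^{2gm}\prod_{j=1}^{2m-1}\max\Big(1,\frac{\tau_0}{|\tau_j|}\Big)^{2g}.
$$

Since $|x|\ge\sum_j|\tau_j|$ and $2g<1$, each gap integral is at most a constant times $1/\sigma$. There are fewer than $4^m$ paths, so $|\langle:P_m:\rangle|\le c^m\sigma^{\nu_m}$ with $c$ depending only on $g$.

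The thermal exponent equals $-\frac12\iint p(t')p(t'')\,\delta S''(t'-t'')$. Here $\delta S''=\sum_aT_a^2h(T_a\tau)$, and $h$ and its derivatives are bounded on the ray. Each temperature derivative of the exponent is thus bounded by a polynomial in $|x|$ that does not depend on $m$. Half of the exponential damping absorbs any such polynomial.

Consequently there is a constant $c_g$ such that, for $\sigma>c_g\sigma_{\rm K}$, the series (2) and all its temperature derivatives converge uniformly in $0\le T_a\le\sigma$. By Taylor's theorem, Eq. (1) is then the asymptotic expansion of the full current to all orders.

We now turn to the results. Through fourth order in time derivatives, step (3) yields

$$
F_{11}=\frac g{12}\,I_0^{(4)}-\frac{(1-2g)(2-g)}{12\,\sigma}\,I_0''' ,\tag{13}
$$

$$
F_{22}=\frac g{15}F_{11}''-\frac{3-7g+3g^2}{15\,\sigma}F_{11}'+\frac{g^2}{360\,\sigma}I_0^{(5)},\tag{14}
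$$

$$
F_{1111}=\frac{F_{22}'}{6\sigma}-\frac g{120}F_{11}^{(4)}+\frac{10-27g+10g^2}{360\,\sigma}F_{11}'''-\frac{g^2}{2160\,\sigma}I_0^{(7)} .\tag{15}
$$

For two temperatures, put $\Theta_n=\pi^n(T_1^n+T_2^n)/2$. By Eq. (11), the normal-ordered variances of $\hat\sigma$, $\hat\sigma^{(1)}$ and $\hat\sigma^{(2)}$ are $2g\Theta_2/3$, $4g\Theta_4/15$ and $32g\Theta_6/63$. The term $\lambda$ in Eq. (1) starts at order $T^{k_1+\dots+k_\ell+\ell}$, so finitely many terms contribute to each order. We obtain

$$
\begin{aligned}
I(V,T_1,T_2)=I_0&+\frac g3\,\Theta_2I_0''+\frac{g^2}{18}\,\Theta_2^2I_0^{(4)}+\frac{4g}{15}\,\Theta_4F_{11}\\
&+\frac{g^3}{162}\,\Theta_2^3I_0^{(6)}+\frac{4g^2}{45}\,\Theta_2\Theta_4F_{11}''+\frac{32g}{63}\,\Theta_6F_{22}+O(T^8).
\end{aligned}\tag{16}
$$

The second term is the $T^2$ law of Refs. [2,9].

These formulas can be checked in three ways. At order $\Delta^2$, direct expansion of Eq. (3) gives $F_{11}=I_0^{(4)}/24$, $F_{22}=I_0^{(6)}/720$ and $F_{1111}=-I_0^{(8)}/5760$. This agrees with Eqs. (13)–(15) for the power $\sigma^{2g-1}$. At $g=1/2$, Eqs. (13)–(15) reduce to the same expressions for every $I_0$, as the free-fermion solution requires. Finally, for $T_1=T_2$, replacing $I_0$ in Eq. (16) by $\sigma^4$ or $\sigma^6$ reproduces, up to normalization, the vacuum eigenvalues of the local charges of spin 3 and 5 given in Ref. [14].

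A thermally biased contact cannot be described by an effective temperature beyond order $T^2$. With $T_*^2=(T_1^2+T_2^2)/2$, Eq. (16) gives

$$
I(V,T_1,T_2)-I(V,T_*,T_*)=\frac{\pi^4g}{15}\,(T_1^2-T_2^2)^2\,F_{11}+O(T^6).\tag{17}
$$

For $g<1/2$, Eqs. (4) and (13) show that $F_{11}$ is negative for a weak barrier and positive for a strong one. The deviation therefore changes sign along the crossover.

The same function controls photon-assisted transport. For $\sigma(t)=\sigma+\sigma_{\rm ac}\cos\Omega t$ at zero temperature, the rectified current to order $\sigma_{\rm ac}^2$ is

$$
\bar I-I_0=\frac{\sigma_{\rm ac}^2}4\big[I_0''+2\Omega^2F_{11}+2\Omega^4F_{22}+\cdots\big].\tag{18}
$$

At each order in $\Delta$ this series converges for $\Omega<\sigma$, because the corresponding $\mathcal B_m$ has exponential type at most $\Omega$. The Tien-Gordon formula [10] with carrier charge $e^*$ would give $F_{11}=(g/e^*)^2I_0^{(4)}/24$. Eq. (13) yields $e^*=g$ for a weak barrier and $e^*=1$ for a strong one, and it replaces that formula in between.

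Under $g\to1/g$ and $v\to v/g$, the operator $L$ changes only by an overall factor, so the $D_\lambda$ are self-dual. Combining this with Eq. (4), we find

$$
\bar I_g[\hat\sigma;\sigma_{\rm K}]+g\,\bar I_{1/g}[\hat\sigma/g;\sigma_{\rm K}/g]=\overline{\langle\hat\sigma\rangle}/2\pi\tag{19}
$$

to all orders of the expansion (1). The duality known for thermal states [3,6,8] thus extends to general states and drives.

In particular, the leading strong-barrier term $I_0\propto\sigma^{2/g-1}$ generates the expansion of the golden-rule current for electron tunneling. For $T_1=T_2=T$, its Borel sum is proportional to $T^{2/g-1}\sinh(V/2T)\,|\Gamma(1/g+iV/2\pi T)|^2$, which contains the ESW turnover. For $g=1/3$ the expansion terminates at any $T_1$ and $T_2$, giving

$$
I/V\propto V^4+20\,\Theta_2V^2+60\,\Theta_2^2+4\,\Theta_4 .
$$

Using this expression at $V\lesssim T_a$ requires summing the strong-barrier series term by term. That step agrees with the exact solution at equal temperatures, but we have not justified it independently for $T_1\ne T_2$.

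Finally, Eqs. (16)–(18) contain no parameter other than $g$. They could be tested by measuring $I_0(V)$ at base temperature and then heating or irradiating one edge. Unlike the $T^2$ term, they are sensitive to the form of the barrier. A second harmonic, for example, contributes a power $\sigma^{8g-1}$ with $F_{11}=I_0^{(4)}/96$ at lowest order, whereas Eq. (13) would give $(3g+2)I_0^{(4)}/48$. Such a measurement would therefore probe the integrability of the contact.

---

[1] C. L. Kane and M. P. A. Fisher, Phys. Rev. B **46**, 15233 (1992).

[2] R. Egger, M. Sassetti and U. Weiss, cond-mat/9504040; U. Weiss, R. Egger and M. Sassetti, cond-mat/9509150.

[3] P. Fendley, A. W. W. Ludwig and H. Saleur, Phys. Rev. Lett. **74**, 3005 (1995); Phys. Rev. B **52**, 8934 (1995).

[4] U. Weiss, cond-mat/9604027; P. Fendley, Adv. Theor. Math. Phys. **2**, 987 (1998).

[5] P. Fendley, F. Lesage and H. Saleur, cond-mat/9510055.

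[6] V. V. Bazhanov, S. L. Lukyanov and A. B. Zamolodchikov, hep-th/9812091; J. Stat. Phys. **102**, 567 (2001).

[7] E. Boulat, arXiv:1912.03872.

[8] F. Lesage and H. Saleur, cond-mat/9812045.

[9] U. Weiss, M. Sassetti, T. Negele and M. Wollensak, Z. Phys. B **84**, 471 (1991); A. Koutouza, F. Siano and H. Saleur, cond-mat/0007037, Appendix B.

[10] P. K. Tien and J. P. Gordon, Phys. Rev. **129**, 647 (1963).

[11] G. Cuniberti, A. Fechner, M. Sassetti and B. Kramer, cond-mat/9909084; I. Safi, arXiv:1809.08290.

[12] J. Rech *et al.*, arXiv:2001.08962; G. Rebora *et al.*, arXiv:2207.00454.

[13] G. Zhang, G. Campagnano, D. Giuliano, I. Gornyi and I. Safi, arXiv:2608.30535.

[14] R. Sasaki and I. Yamanaka, Adv. Stud. Pure Math. **16**, 271 (1988); V. V. Bazhanov, S. L. Lukyanov and A. B. Zamolodchikov, Commun. Math. Phys. **177**, 381 (1996).

[15] S. Ghoshal and A. B. Zamolodchikov, Int. J. Mod. Phys. A **9**, 3841 (1994).

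[16] B. Feigin and E. Frenkel, hep-th/9310022; V. V. Bazhanov, S. L. Lukyanov and A. B. Zamolodchikov, Commun. Math. Phys. **200**, 297 (1999).

[17] E. R. Speer, J. Math. Phys. **9**, 1404 (1968).

[18] S.-Q. Liu and Y. Zhang, J. Geom. Phys. **57**, 101 (2006); B. Dubrovin, Commun. Math. Phys. **267**, 117 (2006).

[19] L. Onsager, J. Phys. Chem. **43**, 189 (1939).
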